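# Private Submodular Maximization with Matroid Constraints at the Non-Private Approximation Ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

Differentially private algorithms for submodular maximization have so far been obtained by adding noise to one non-private algorithm at a time. For non-monotone functions, their approximation ratios fall short of the non-private ones. We prove a general transfer theorem. Suppose that some non-private algorithm achieves ratio $\alpha$ under partition matroids while querying only sets of size $O(r)$, where $r$ is the rank. Then for every fixed $\eta>0$, a polynomial-time $(\epsilon,\delta)$-differentially private algorithm achieves ratio $\alpha-\eta$ under every matroid, for all submodular functions of sensitivity $\Delta$. Its additive error is $\tilde O(\Delta r/\epsilon)$, which is optimal up to logarithmic factors.

In particular, we obtain a private $(0.401-\eta)$-approximation for non-monotone functions. The best previous private ratio under a matroid constraint was $1/\mathrm e-\eta$, and it required a decomposable objective.

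## 1 Introduction

A function $F\colon 2^E\to\mathbb R_+$ is *submodular* if the gain $F(S\cup\{e\})-F(S)$ from an element $e\notin S$ can only decrease as $S$ grows. Maximizing such a function under a matroid constraint is a standard model for selecting features, sensors and summaries. The objective is often computed from personal data, and it need not be monotone.

**Example 1.1 (Representative attributes).** A dataset $D$ contains $N$ medical records over a set $E$ of attributes. We want a few attributes from each category that say as much as possible about the remaining ones. A natural objective is the empirical mutual information between $S$ and $E\setminus S$ (cf. Krause et al., 2008). It is submodular, and replacing one record changes it by $O(\log N/N)$. It is neither monotone nor a sum over records.

*Differential privacy* asks that the distribution of the output barely change when one record is replaced. We say that $F_D$ has *sensitivity* $\Delta$ if such a replacement changes each value by at most $\Delta$. Rafiey and Yoshida (2020) studied the monotone case of the following problem.

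**Problem 1.1.** Given value oracle access to a submodular function $F_D\colon 2^E\to\mathbb R_+$ of sensitivity $\Delta$, and a matroid $\mathcal M=(E,\mathcal I)$ of rank $r$ on $n$ elements, privately find $S\in\mathcal I$ such that $F_D(S)$ is close to $\mathrm{OPT}=\max_{I\in\mathcal I}F_D(I)$.

An additive error of order $\Delta r/\epsilon$ is unavoidable. The question is whether privacy costs anything more, and in particular whether it lowers the approximation ratio. For non-monotone functions the optimal non-private ratio is unknown, so privatizing a particular algorithm cannot settle this.

### 1.1 Our Contributions

We compare private algorithms with an entire class of non-private ones.

**Definition 1.1.** A randomized value oracle algorithm is *sparse* if there is a constant $C\ge1$ with the following property. On every sequence of instances with $r\to\infty$ and $n=O(r)$, with probability $1-o(1)$, it makes $\mathrm{poly}(n)$ queries, all to sets of size at most $Cr$.

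The constant $C$ must not depend on the ratio $n/r$. The greedy algorithm is sparse. So is any polynomial-query algorithm that only estimates the multilinear extension and its gradient, by sampling, at points of $\ell_1$-norm $O(r)$. This includes continuous greedy (Calinescu et al., 2011), measured continuous greedy (Feldman et al., 2011), and the $0.401$-approximation of Buchbinder and Feldman (2024).

**Theorem 1.2.** *Let $\mathcal F$ be the class of nonnegative submodular functions, or its monotone subclass. Suppose that a sparse algorithm is an $\alpha$-approximation in expectation for $\mathcal F$ under partition matroids. Then for every fixed $\eta>0$ there is a polynomial-time $(\epsilon,\delta)$-differentially private algorithm that, for every matroid and every $F_D\in\mathcal F$ of sensitivity $\Delta$, returns with high probability a set $S\in\mathcal I$ with*
$$F_D(S)\ge(\alpha-\eta)\,\mathrm{OPT}-O\!\left(\frac{\Delta r\log^4(n/\delta)}{\epsilon}\right).$$

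**Corollary 1.3.** *With this additive error, Problem 1.1 admits ratio $0.401-\eta$. For monotone functions it admits ratio $1-1/\mathrm e-\eta$.*

The private algorithm never runs the non-private one, and depends on it only through $C$. Any future sparse algorithm therefore improves Corollary 1.3 as well. Conversely, scaling up the objective makes the additive error negligible, so a sparse private algorithm cannot beat the best sparse non-private ratio.

The theorem has three limitations. It needs $\delta>0$. It does not cover non-private algorithms that query much larger sets. Finally, the hidden constants, including the exponent of the running time, grow extremely fast with $1/\eta$.

**Techniques.** We learn a fractional point $\mathbf y$ by multiplicative weights, guessing in each round a test that distinguishes $\mathbf y$ from an optimal set. Each correct guess lowers a potential of size $O(\log n)$ by a constant, so all guesses are correct with inverse polynomial probability. If no test distinguishes the two, the optimal set can be hidden among elements that resemble $\mathbf y$. This produces an instance on which no sparse algorithm does better than we do.

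The vector $\mathbf y$ depends on the data and is never released. We release only samples from it, and we measure all marginal gains after contracting a small random part of the earlier samples. This makes the privacy cost of a whole sample comparable to that of a single noisy marginal gain.

### 1.2 Related Works

**Private maximization.** Gupta et al. (2010) introduced the problem for *decomposable* objectives, which are sums of one bounded submodular function per individual. For these, Chaturvedi et al. (2021) obtained ratios $1-1/\mathrm e-\eta$ (monotone) and $1/\mathrm e-\eta$ (non-monotone) under a matroid, with error nearly linear in $r$. Ghazi et al. (2024) obtained pure privacy in the monotone case.

General low-sensitivity objectives were first treated by Mitrovic et al. (2017). Their ratio is $1/2$ for monotone functions under a matroid, and $\frac1{\mathrm e}(1-\frac1{\mathrm e})$ for non-monotone functions under a cardinality constraint. The error is $\tilde O(\Delta r^{3/2}/\epsilon)$. The monotone ratio under a matroid was then improved.

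**Theorem 1.4 (Rafiey and Yoshida, 2020).** *For monotone $F_D$ with values in $[0,1]$, there is an $O(\epsilon r^2)$-differentially private algorithm that, with high probability, attains $(1-1/\mathrm e)\mathrm{OPT}-O(\sqrt\epsilon+\Delta rn\ln n/\epsilon^3)$.*

Zadicario and Milo (2026) treat knapsack constraints. They note that the polynomial-time error bounds for general objectives exceed the following lower bound by about $\sqrt r$.

**Theorem 1.5 (Chaturvedi et al., 2023).** *Let $n\ge r(\mathrm e^\epsilon-1)/\delta$ and $c\ge4\delta/(\mathrm e^\epsilon-1)$. Every $(\epsilon,\delta)$-differentially private $c$-approximation has additive error $\Omega(\Delta rc\log(\epsilon/\delta)/\epsilon)$, even for monotone functions under a cardinality constraint.*

**Non-private maximization.** The optimal ratio for non-monotone functions under a matroid is at least $0.401$ (Buchbinder and Feldman, 2024) and at most $0.478$ (Oveis Gharan and Vondrák, 2011). See Feldman and Kuhnle (2026) for stronger hardness.

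**Ideas we use.** Our hard instance adapts the symmetry gap construction of Vondrák (2013), including its logarithmic cutoff. Deriving an optimal algorithm from a hardness construction follows the example of Raghavendra (2008). Multiplicative weights driven by distinguishing tests appear in Hardt and Rothblum (2010). Section 4 uses decreasing thresholds (Badanidiyuru and Vondrák, 2014) and a greedy solution that bounds marginal gains (Buchbinder et al., 2017). Our rounds of sampling resemble the filtering of Balkanski and Singer (2018).

## 2 Preliminaries

We write $t_+=\max\{t,0\}$, $t_-=(-t)_+$ and $\mathbf x(U)=\sum_{e\in U}x_e$. The vector $\mathbf x\oplus\mathbf y$ has coordinates $1-(1-x_e)(1-y_e)$. We assume exact sampling from the standard distributions.

### 2.1 Submodular Functions

The *multilinear extension* of $F$ is $f(\mathbf x)=\mathbb E[F(X)]$, where $X$ contains each $e$ independently with probability $x_e$. The *marginal gain* of $e$ at $\mathbf x$ is
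$$\mu_e(\mathbf x)=f(\mathbf x\oplus\mathbf 1_e)-f(\mathbf x)=(1-x_e)\,\partial_ef(\mathbf x).$$

**Proposition 2.1.** *Let $F$ be nonnegative and submodular.*

1. *All second partial derivatives of $f$ are nonpositive, and $\partial_ef$ does not depend on $x_e$. Hence $\partial_ef$ and $(\mu_e)_+$ are nonincreasing, and $f$ is concave along nonnegative directions.*
2. *If $x_e\ge a$ on $U$ and $x_e\le b$ off $U$, then $f(\mathbf x)\ge(a-b)F(U)$. Hence $f(\mathbf x\oplus\mathbf s)\ge(1-\|\mathbf s\|_\infty)f(\mathbf x)$.*
3. $\sum_e(1-x_e)(\partial_ef(\mathbf x))_-\le f(\mathbf x)$.
4. *If $G$ is any set function with $|G|\le\Delta$ and extension $g$, then $\sum_ex_e(1-x_e)(\partial_eg(\mathbf x))^2\le\Delta^2$.*

*Proof.* Part 1 is standard. Part 2 holds because $f$ dominates the Lovász extension. For part 3, raise every coordinate with a negative derivative to $1$, and use concavity and $f\ge0$. Part 4 is Bessel's inequality for the standardized indicators of $X$. ∎

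### 2.2 Matroids and Matroid Polytopes

We assume that $\mathcal M$ has no loops. Its rank function is $\mathrm{rk}$, and its polytope is $\mathcal P=\mathrm{conv}\{\mathbf 1_I:I\in\mathcal I\}$. For weights $\boldsymbol\omega\ge0$, let $E_\tau=\{e:\omega_e>\tau\}$. The greedy algorithm for polymatroids (Edmonds, 1970) gives, for $\mathbf x\ge0$,
$$\mathrm{loss}(\mathbf x):=\min_{\mathbf x'\in\mathcal P,\ \mathbf x'\le\mathbf x}\langle\boldsymbol\omega,\mathbf x-\mathbf x'\rangle=\int_0^\infty\max_{U\subseteq E_\tau}\bigl(\mathbf x(U)-\mathrm{rk}(U)\bigr)\,d\tau.\tag{1}$$
The minimizer, and the largest maximizer $U_\tau$ for each $\tau$, can be computed in polynomial time. Each $U_\tau$ is the intersection of $E_\tau$ with a flat of the same rank as $U_\tau$.

Randomized pipage rounding turns $\mathbf x\in\mathcal P$ into $I\in\mathcal I$ with $\mathbb E[F(I)]\ge f(\mathbf x)$, without querying $F$ (Calinescu et al., 2011; Vondrák, 2013).

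### 2.3 Differential Privacy

An algorithm $\mathcal Q$ is *$(\epsilon,\delta)$-differentially private* if $\Pr[\mathcal Q(D)\in\mathcal S]\le\mathrm e^\epsilon\Pr[\mathcal Q(D')\in\mathcal S]+\delta$ for all events $\mathcal S$ and all datasets $D,D'$ differing in one record. The parameters add under adaptive composition.

**Theorem 2.2 (Private selection; Liu and Talwar, 2019).** *Let $\mathcal Q$ be $(\epsilon,\delta)$-differentially private, with $\epsilon\le1/3$, and let it output a solution with a score. Run $\mathcal Q$ repeatedly, halting after each run with probability $\vartheta$, and return the output of highest score. This is $(3\epsilon,4\delta/\vartheta)$-differentially private.*

The case $\delta=0$ is their random stopping theorem. For $\delta>0$, replace the two output distributions by $(\epsilon,0)$-indistinguishable ones, each within total variation distance $\delta$ (Dwork and Roth, 2014, Lemma 3.17). The expected number of runs is $1/\vartheta$, which gives the stated bound.

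## 3 Differentially Private Sampling

Fix $p\in(0,1)$ and an integer $m$. A *sample with rates* $\boldsymbol\nu$ is a vector $R$ of independent variables $R_e\sim\mathrm{Poisson}(\nu_e)$. We view it as $R_e$ *particles* at each element $e$.

We maintain a public *shadow* $\mathbf s\in[0,1]^E$, initially $\mathbf 0$. To *add* $R$ to the shadow is to set $1-s_e\leftarrow(1-s_e)(1-p)^{R_e}$. Thus each particle switches on its element with probability $p$.

**Definition 3.1 (Rule).** A *$\Lambda$-rule* consists of public offsets $\zeta_e\in[-\infty,\infty)$, public points $\mathbf x_1,\dots,\mathbf x_J$, and public functions $\varphi_{j,e}$ that are nondecreasing, constant on $(-\infty,0]$, and $(\Lambda/J)$-Lipschitz. It defines
$$z_e(\mathbf s)=\zeta_e+\sum_{j=1}^J\varphi_{j,e}\bigl(\mu_e(\mathbf x_j\oplus\mathbf s)\bigr),\qquad y_e(\mathbf s)=\min\{1,\exp z_e(\mathbf s)\}.$$

By Proposition 2.1, $\mathbf y(\mathbf s)$ is nonincreasing in $\mathbf s$. A *sampling process* starts from a rule that does not depend on the data. Each *round* has three steps.

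1. Publish a *main sample* with rates $2m\,\mathbf y(\mathbf s)$, and add it to the shadow.
2. Publish at most two vectors with $N(0,\sigma^2)$ noise on each coordinate. From public information, choose a new rule $\mathbf y'$ that satisfies $\mathbf y'(\cdot)\le2\mathbf y(\cdot)$ for every submodular function.
3. Publish a *screening sample* using the old rule and the current shadow, and add it to the shadow. Then switch to the new rule.

The screening sample ensures that the points of a rule are fixed before the sample preceding its first use is drawn. The next lemma shows why this helps. Its proof is in Appendix A.

**Lemma 3.2.** *Let $G$ be a set function with $|G|\le\Delta$ and marginal gains $\mu^G_e$. Fix a point $\mathbf x$ and an integer $k\ge1$ with $p\le1/(9k^2)$. If $\mathbf s$ is the shadow of one sample with rates $\boldsymbol\nu$, then*
$$\Pr\Bigl[\sum_e\nu_e\,\mu_e^G(\mathbf x\oplus\mathbf s)^2>25\Delta^2/p\Bigr]\le\mathrm e^{-k}.$$

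The bound does not depend on the size $\sum_e\nu_e$ of the sample.

**Theorem 3.3.** *Consider a sampling process with at most $T$ rounds that uses $\Lambda$-rules with $J\le T$. Let $\epsilon\le1$ and $p\le1/(9k^2)$. Suppose that $F_D$ has sensitivity $\Delta\le\epsilon\sqrt p/(40\Lambda\sqrt{kT})$, and that the vectors in step 2 have $\ell_2$-sensitivity at most $\epsilon\sigma/(6\sqrt{kT})$. Then the transcript is $(\epsilon,(2T^2+1)\mathrm e^{-k})$-differentially private.*

*Proof.* Fix neighbors $D,D'$, and put $G=F_D-F_{D'}$, $V=\epsilon^2/(32kT)$ and $u=2k/\epsilon$. Draw the transcript under $D$. The first sample has no privacy loss.

Consider a later sample. Given the transcript so far, let $\boldsymbol\nu,\boldsymbol\nu'$ be its rates under $D,D'$, and let $\ell_e=\ln(\nu'_e/\nu_e)$, with $\ell_e=0$ when both rates vanish. Then
$$|\ell_e|\le\frac\Lambda J\sum_j|\mu^G_e(\mathbf x_j\oplus\mathbf s)|\le2\Lambda\Delta\le1/u.$$

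The rates $\boldsymbol\nu$ are at most twice those of the preceding sample, and the points $\mathbf x_j$ were fixed before that sample was drawn. Apply Lemma 3.2 to that sample, with $\mathbf x_j\oplus(\text{the earlier shadow})$ as the fixed point. Except with probability $T\mathrm e^{-k}$,
$$\sum_e\nu_e\ell_e^2\le50\Lambda^2\Delta^2/p\le V.$$
This event is determined before the current sample is drawn. When it holds, the privacy loss $Y=\sum_e(\nu_e(\mathrm e^{\ell_e}-1)-R_e\ell_e)$ of the current sample satisfies
$$\mathbb E[\mathrm e^{uY}]=\exp\sum_e\nu_e\bigl(\mathrm e^{-u\ell_e}-1+u(\mathrm e^{\ell_e}-1)\bigr)\le\exp(2u^2V).$$

A Gaussian release whose mean shifts by $\mathbf d$ has $\mathbb E[\mathrm e^{uY}]=\exp(u(u+1)\|\mathbf d\|_2^2/2\sigma^2)$, which obeys the same bound. There are at most $4T$ releases. By Markov's inequality, the total loss exceeds $\epsilon$ with probability at most $2T^2\mathrm e^{-k}+\exp(8Tu^2V-u\epsilon)=(2T^2+1)\mathrm e^{-k}$. ∎

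## 4 Bounding the Marginal Gains

From now on, $\gamma\le\min\{\eta/30,1/10\}$ is the reciprocal of an integer, and $W=37/\gamma$. The notations $O(\cdot)$ and $\Omega(\cdot)$ hide constants that depend on $\gamma$ and $C$. We assume that $n$ exceeds such a constant. Otherwise the exponential mechanism over $\mathcal I$ suffices.

We take $m=\Theta(\log n)$ as specified in Section 5.2, and $p\le c_0/\ln^3n$ for a sufficiently small constant $c_0$.

Algorithm 1 computes public upper bounds on all marginal gains. Write $[t]=\min\{1,t_+\}$.

> **Algorithm 1: Private weights**
>
> 1. Set $S\leftarrow\emptyset$.
> 2. For each *level* $\tau=1,\frac12,\dots,\tau_{\min}=2^{-\lceil\log_2r\rceil}$, and each $i=0,\dots,\lceil5\log_2n\rceil$, run one round as follows.
>    - Use the rule with $y_e=0$ on $\mathrm{span}(S)$, and elsewhere
>    $$y_e(\mathbf s)=\min\bigl\{1,\ n^{-5}\,2^{\,i\,[2\mu_e(\gamma\mathbf 1_S\oplus\mathbf s)/\tau-1]}\bigr\}.$$
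>    - Scan the main sample in random order, and add to $S$ every element that $S$ does not yet span. The updated $S$ defines the next rule.
> 3. Set $\omega_e=2\tau$ if $e$ entered $\mathrm{span}(S)$ at level $\tau$, and $\omega_e=\tau_{\min}$ if it never did.
> 4. Output $S$, $\mathbf s$ and $\boldsymbol\omega$.

Since $S$ only grows, each rule is at most twice the previous one. So this is a sampling process with $O(\log^2n)$ rounds and $\Lambda=O(r\log n)$. We always have $1/(2r)\le\omega_e\le2$.

Define $\tilde f(\mathbf x)=f(\mathbf x\oplus\gamma\mathbf 1_S\oplus\mathbf s)$. It is the multilinear extension of a function $\tilde F\in\mathcal F$ whose sensitivity is at most that of $F$.

**Lemma 4.1.** *Suppose that $\mathrm{OPT}\le1$, and let $O$ be an optimal set. With probability at least $1/3$:*

1. *$\partial_e\tilde f\le\omega_e$ everywhere, and $\boldsymbol\omega(I)\le W$ for all $I\in\mathcal I$;*
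2. *$\tilde f(\mathbf x)\le f(\mathbf x\oplus\gamma\mathbf 1_S)+\gamma$ for all $\mathbf x$, and in particular $\tilde f(\mathbf 0)\le2$;*
3. *$\tilde F(O)\ge\mathrm{OPT}-2\gamma$.*

*Proof.* Let $\Sigma$ be the sum, over all published particles, of the level $\tau$ at which the particle was drawn. We first bound $\Sigma$.

Call a particle $e$ of a main sample *useful* if, when it is scanned, $e\notin\mathrm{span}(S)$ and $\mu_e(\gamma\mathbf 1_S)>\tau/2$. The useful particles form an independent set $U$. By submodularity, $1\ge f(\gamma\mathbf 1_U)\ge\frac\gamma2\sum_{e\in U}\tau_e$, where $\tau_e$ is the level of $e$.

Scanning in random order is the same as observing a Poisson process on $[0,1]$. The set of elements that would be useful shrinks over time. So if $\boldsymbol\nu$ are the rates of a main sample and $S'$ is the set after it, the expected number of its useful particles is at least
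$$\mathbb E\sum_e\nu_e\,\mathbf 1\bigl[e\notin\mathrm{span}(S'),\ \mu_e(\gamma\mathbf 1_{S'})>\tau/2\bigr].$$

The next main sample of the same level has rate at most $2\nu_e$ on the elements counted here, and at most $2mn^{-5}$ elsewhere. The first sample of a level has rates at most $2mn^{-5}$. A screening sample has rates at most those of its main sample. Therefore $\mathbb E[\Sigma]\le4\cdot(2/\gamma)+1\le9/\gamma$, and $\Sigma\le18/\gamma$ with probability at least $1/2$.

Two more events hold with probability $1-o(1)$. No sample has more than $4m$ particles at one element. Also, the last main sample of each level contains every element with $y_e=1$. Assume all three events.

At the end of level $\tau$, every unspanned element then has $\mu_e(\gamma\mathbf 1_S\oplus\mathbf s)<\tau$, and this bound persists. Initially $\mu_e\le\mathrm{OPT}\le1$. Hence $\partial_e\tilde f\le\partial_e\tilde f(\mathbf 0)\le\omega_e$.

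For $\tau\ge\tau_{\min}$, the set $E_\tau$ is spanned by $S\cap E_\tau$. Thus
$$\boldsymbol\omega(I)\le\int_0^\infty\mathrm{rk}(E_\tau)\,d\tau\le r\tau_{\min}+\boldsymbol\omega(S)\le1+2\Sigma\le W.$$

For part 2, add the particles to $\mathbf x\oplus\gamma\mathbf 1_S$ in chronological order. A particle of level $\tau$ was unspanned when that level began, so it increases $f$ by at most $2p\tau$. The total increase is at most $2p\Sigma\le\gamma$.

Finally, $\|\mathbf s\|_\infty=O(pm\log^2n)\le\gamma$. Part 3 follows from Proposition 2.1(2). ∎

## 5 Differentially Private Multiplicative Weights Algorithm

### 5.1 Balanced Functions

We first isolate the only use of the non-private algorithm. Let $\mathbf q\in(0,1)^K$ be rational, let $\bar c=C(K+1)+1$, and let
$$Q=\{(t,c,\mathbf a,\mathbf b)\}=[0,1]\times[0,\bar c]\times[0,1]^K\times[0,1]^K.$$

The coordinates describe $K+1$ groups of elements. In group $j$, a fraction $q_j$ of the elements is optimal. The selected fractions of its optimal and other elements are $a_j$ and $b_j$. In the remaining group, optimal elements are very rare, and $t$ and $c$ are the selected amounts of optimal and other elements. Points of the form $(0,c,\mathbf u,\mathbf u)$ are *symmetric*.

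**Definition 5.1.** A function $h\colon Q\to\mathbb R$ is *$(\kappa,\xi)$-balanced* if, at a uniformly random symmetric point:

- **(B1)** $\mathbb E\,|(1-q_j)\partial_{a_j}h-q_j\partial_{b_j}h|\le\xi$ for every $j$;
- **(B2)** $\mathbb E\,\bigl(\frac1\kappa(h(\kappa,c,\mathbf u,\mathbf u)-h(0,c,\mathbf u,\mathbf u))-\partial_ch\bigr)_+\le\xi$.

**Lemma 5.2.** *Assume the hypothesis of Theorem 1.2. For all $\mathbf q,M,\gamma,C$ there are $\kappa,\xi\in(0,\gamma)$ with the following property. Let $h\colon Q\to[0,M]$ be smooth and $(\kappa,\xi)$-balanced. Suppose that its first partial derivatives lie in $[-M,M]$, its second partial derivatives are nonpositive, and $\partial_ch\ge-\xi$. If $\mathcal F$ is the monotone class, suppose also that $h$ is nondecreasing. Then*
$$\max_{c\le1,\ \mathbf u\le\mathbf q}h(0,c,\mathbf u,\mathbf u)\ge\alpha\,h(1,0,\mathbf 1,\mathbf 0)-\gamma.$$

The proof is in Appendix B.

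### 5.2 The Algorithm

Let $q_j=(1+\gamma)^{-j}$. For each $K$, put
$$M_0=2+8W/q_K+4W\bar c+W,\qquad M=M_0/\gamma.$$
Take $\kappa,\xi$ from Lemma 5.2, and set $\theta=\min\{q_K/2,\ \gamma/(4\bar c),\ \xi/(32M)\}$.

Choose a list of $W/\gamma$ values of $K$, increasing so fast that the intervals $(\theta,q_K)$ are disjoint. Then fix the following constants.

- $\xi_0$ is the least $\xi$ on the list, and $L$ is the largest value of $1+M_0/\gamma^2$.
- $\iota>0$ satisfies $\iota\le\theta$ and $8W(L+4)\iota/q_K\le\xi_0/4$ for every $K$ on the list.
- $\lambda=\xi_0/(32W(L+2)^2)$.

Finally, set
$$m=\lceil20\iota^{-4}\ln n\rceil,\qquad\sigma=\frac{\iota}{8r\sqrt{\ln n}},\qquad T=\Bigl\lceil\frac{8(2+W\ln n)}{\lambda\xi_0}\Bigr\rceil+1.$$

In this subsection and the next, $f$ denotes the function $\tilde f$ of Section 4. Algorithm 2 starts with a fresh shadow.

> **Algorithm 2: Private multiplicative weights**
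>
> Start with $\zeta_e=-\ln n$ and $J=0$. Run at most $T$ rounds, and output $\mathbf 0$ if none of them stops. After each main sample, do the following.
>
> 1. Split its particles by fair coins into $R'$ and $R''$. Choose $K$ uniformly from the list.
> 2. Let $\hat y_e=\min\{1,R'_e/m\}$, $A=\{e:\hat y_e\le\theta\}$ and $B=\{e:\hat y_e\ge q_K\}$. Put $e\in B$ into $B_j$ for the least $j\ge1$ with $q_j\le\hat y_e$. Let $\tilde y_e=\min\{4\theta,R''_e/m\}$ on $A$, and $\tilde y_e=0$ elsewhere.
> 3. Let $\mathbf x^{\rm top}=(1-\gamma)\mathbf 1_B+\bar c\,\tilde{\mathbf y}$. Publish $(\partial_ef(\mathbf x^{\rm top}))_{e\in B}$ with noise. Let $Z$ contain the elements whose published value is below $-L\omega_e$.
> 4. Choose $(c,\mathbf u)$ uniformly from $[0,\bar c]\times[0,1]^K$. Let $x_e=\gamma q_K+(1-2\gamma)u_j$ for $e\in B_j\setminus Z$, and $x_e=c\,\tilde y_e$ for all other $e$.
> 5. Perform one of five actions, chosen uniformly.
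>    - **Stop.** Output the minimizer $\mathbf x'$ in (1) for $\mathbf x$.
>    - **Budget.** Let $\mathbf g=-\boldsymbol\omega$.
>    - **Price.** Let $\mathbf g=-\int_0^\infty\mathbf 1_{U_\tau}\,d\tau$, with $U_\tau$ from (1) for $\mathbf x$.
>    - **Dense.** Choose $j\le K$ and a sign at random. Publish $(\partial_ef(\mathbf x))_{e\in B_j\setminus Z}$ with noise, and clip entry $e$ to $[-(L+2)\omega_e,(L+2)\omega_e]$. Let $g_e$ be this entry times $\pm q_j/\hat y_e$, with $g_e=0$ outside $B_j\setminus Z$.
>    - **Rare.** Append the point $\mathbf x$ to the rule, with $\varphi_e(\mu)=\lambda[\mu/\omega_e]$ for $e\in A$ and $\varphi_e=0$ otherwise.
> 6. After Budget, Price or Dense, add $\lambda g_e/\omega_e$ to each offset $\zeta_e$.

Every update changes $z_e$ by at most $\lambda(L+2)\le1/2$. So this is a sampling process, with $\Lambda=rT$.

### 5.3 Approximation Guarantee

**Lemma 5.3.** *Suppose that $\partial_ef\le\omega_e$ everywhere, $f(\mathbf 0)\le2$, and $\boldsymbol\omega(I)\le W$ for all $I\in\mathcal I$. Let $O\in\mathcal I$. With probability $n^{-O(1)}$, Algorithm 2 returns $\mathbf x'\in\mathcal P$ with*
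$$f(\mathbf x')\ge\alpha(1-4\gamma)f(\mathbf 1_O)-6\gamma.\tag{2}$$

*Proof.* Write $\mathbf o=\mathbf 1_O$. Note that $f(\mathbf x)\le2+\langle\boldsymbol\omega,\mathbf x\rangle$ for all $\mathbf x$.

**The potential.** Let $\Phi(z)=\mathrm e^z$ for $z\le0$, and $\Phi(z)=1+z$ for $z\ge0$. Then $\Phi'(z_e)=y_e$, $\Phi(z)\ge z_+$, and
$$\Phi(z+d)\le\Phi(z)+\Phi'(z)(d+d^2)\qquad(|d|\le1).\tag{3}$$

Call a sample $R$ *small* if $\langle\boldsymbol\omega,R\rangle\le20mW$ and $\|R\|_\infty\le4m$. When $\langle\boldsymbol\omega,\mathbf y\rangle\le8W$, a sample is small with probability $1-o(1)$. Call a shadow *small* if it comes from at most $2T$ small samples. For such a shadow, $\langle\boldsymbol\omega,\mathbf s\rangle$ and $\|\mathbf s\|_\infty$ are $O(pmT)$, which is as small as we like by the choice of $c_0$.

To each Rare action, with point $\mathbf x_j$ and set $A_j$, we will assign a *credit* $\Gamma_j$ such that
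$$\sum_{e\in O\cap A_j}\mu_e(\mathbf x_j\oplus\mathbf s)_+\ge\Gamma_j\quad\text{for every small shadow }\mathbf s.\tag{4}$$
Define
$$\Psi=\sum_e\omega_e\Phi(z_e(\mathbf s))-\sum_{e\in O}\omega_e\zeta_e-\lambda\sum_j\Gamma_j.$$
Initially $\Psi\le2+W\ln n$, and $\Psi$ cannot increase when the shadow grows. While the shadow is small, (4) gives $\Psi\ge\sum_e\omega_e(\Phi(z_e)-o_ez_e)\ge0$.

Call a round *successful* if its samples are small and one of the following holds:

- it stops with an output satisfying (2);
- it lowers $\Psi$ by at least $\lambda\xi_0/8$ and leaves $\langle\boldsymbol\omega,\mathbf y\rangle\le8W$.

We show that, after any history of successful rounds, the next round is successful with probability $\Omega(1)$. There cannot be $T$ successful rounds of the second kind, so this proves the lemma.

Let $\mathbf y$ be the vector at the start of the round. Since growth of the shadow only helps, we evaluate the change in $\Psi$ at the shadow from the start of the round.

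If $\langle\boldsymbol\omega,\mathbf y\rangle>4W$, then Budget does not increase $\mathbf y$. By (3), it changes $\Psi$ by at most $\lambda W-(\lambda-\lambda^2)\langle\boldsymbol\omega,\mathbf y\rangle\le-\lambda W$.

So assume that $\langle\boldsymbol\omega,\mathbf y\rangle\le4W$. Every action then leaves this quantity at most $8W$. By (3) and the choice of $\lambda$, the second-order term of any update is at most $\lambda\xi_0/8$. It therefore suffices to obtain, with probability $\Omega(1)$, one of three outcomes:

- a stop satisfying (2);
- a Price or Dense action with $\langle\mathbf g,\mathbf o-\mathbf y\rangle\ge\xi_0/4$;
- a Rare action with credit at least $\Gamma_y+\xi_0/4$, where $\Gamma_y=\sum_{e\in A}y_e(\partial_ef(\mathbf x))_+$.

**Conditioning.** The samples $R'$ and $R''$ are independent, with rates $m\mathbf y$. Fix $R'$, $K$ and the noise in step 3 so that the following hold:

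- $\|\hat{\mathbf y}-\mathbf y\|_\infty\le\iota^2$;
- the noise at each $e$ has absolute value at most $\iota\omega_e$;
- $\boldsymbol\omega(O\setminus(A\cup B))\le\gamma$.

The first two conditions hold with probability $1-o(1)$. The third holds for at least one $K$, because the $W/\gamma$ intervals are disjoint. So this conditioning has probability $\Omega(1)$. It implies that $y_e\le2\theta$ on $A$, that $\hat y_e\le(1+\iota)y_e$ on $B$, and that $\boldsymbol\omega(B)\le8W/q_K$.

Let $\hat{\mathbf x}$ equal $\hat{\mathbf y}$ on $B$ and $\tilde{\mathbf y}$ elsewhere. A Poisson variable of mean $m\nu$ exceeds $m((1+\iota)\nu+\iota j)$ with probability at most $\exp(-m\iota^2j)$. There are at most $n^j$ flats of rank $j$. Hence, with probability at least $1-n^{-2}$ over $R''$,
$$\hat{\mathbf x}(U\cap E_\tau)\le(1+\iota)\,\mathbf y(U\cap E_\tau)+\iota\,\mathrm{rk}(U)\quad\text{for all flats }U\text{ and all }\tau.\tag{5}$$
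Taking $U=\mathrm{span}(E_\tau)$ and integrating over $\tau$, (5) gives $\langle\boldsymbol\omega,\hat{\mathbf x}\rangle\le6W$.

**The function $h$.** For $e\in B_j$, put $o'_e=o_eq_j/\hat y_e$. This lies in $[1/(1+\gamma),1]$ when $e\in O$. Define $h(t,c,\mathbf a,\mathbf b)=\mathbb E_{R''}[f(\mathbf X)]$, where
$$X_e=\begin{cases}\gamma q_K+(1-2\gamma)\bigl(o'_ea_j+(1-o'_e)b_j\bigr)&e\in B_j\setminus Z,\\ c\,\tilde y_e+(1-2\gamma)\,t\,o_e&e\in A,\\0&\text{otherwise.}\end{cases}$$

At a symmetric point, $\mathbf X$ is the point $\mathbf x$ of step 4. Moreover, $\mathbf X\le(1-\gamma)\mathbf 1$, and $\mathbf X$ is affine in $(t,c,\mathbf a,\mathbf b)$ with linear coefficients in $[0,1]$.

So $h$ is smooth, has nonpositive second partial derivatives, and is nondecreasing if $f$ is. Since $\mathbb E[\tilde{\mathbf y}]\le\mathbf y$, we have $0\le h\le M_0$. By Proposition 2.1(3), its first partial derivatives lie in $[-M,M]$, and
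$$\partial_ch\ge-\mathbb E\sum_{e\in A}\tilde y_e(\partial_ef(\mathbf X))_-\ge-4\theta M\ge-\xi/8.\tag{6}$$

Each $e\in Z$ has $\partial_ef(\mathbf x^{\rm top})<-(L-1)\omega_e$. Proposition 2.1(3) therefore gives $\mathbb E[\boldsymbol\omega(Z)]\le M_0/(\gamma(L-1))\le\gamma$.

Let $O'=(O\cap(A\cup B))\setminus Z$. Then $\mathbb E[f(\mathbf 1_{O'})]\ge f(\mathbf o)-2\gamma$. At $(1,0,\mathbf 1,\mathbf 0)$, the point $\mathbf X$ is at least $1-3\gamma$ on $O'$ and at most $\gamma$ elsewhere. By Proposition 2.1(2),
$$h(1,0,\mathbf 1,\mathbf 0)\ge(1-4\gamma)f(\mathbf o)-2\gamma.\tag{7}$$

**Case 1: (B1) fails for some $j$.** Put
$$Y=\sum_{e\in B_j\setminus Z}(o'_e-q_j)\,\partial_ef(\mathbf x).$$
The expression inside the absolute value in (B1) equals $(1-2\gamma)\mathbb E_{R''}[Y]$. Hence $\mathbb E|Y|>\xi$.

Since $\mathbf x\le\mathbf x^{\rm top}$, each $e\in B\setminus Z$ has $-(L+1)\omega_e\le\partial_ef(\mathbf x)\le\omega_e$. Thus $|Y|=O(1)$, and $|Y|\ge\xi/2$ with probability $\Omega(1)$.

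Suppose that Dense is chosen with this $j$ and the sign of $Y$, and that its noise is at most $\iota\omega_e$ in absolute value at each $e$. Then nothing is clipped. Since $o'_e-q_j=(q_j/\hat y_e)(o_e-\hat y_e)$,
$$\langle\mathbf g,\mathbf o-\mathbf y\rangle\ge|Y|-(L+4)\,\iota\,\boldsymbol\omega(B)\ge\xi/4.$$

**Case 2: (B2) fails.** We first compare $\Gamma_y$ with $\partial_ch$. Fix $(c,\mathbf u)$ and $e\in A$, and view $\psi_e=(\partial_ef(\mathbf x))_+\in[0,\omega_e]$ as a function of $R''$.

Adding a particle at $e$ can only raise $\mathbf x^{\rm top}$. It can therefore only enlarge $Z$, and only lower the coordinates of $\mathbf x$ other than $e$. So it cannot decrease $\psi_e$. By the identity $\mathbb E[R''_e\,\phi(R'')]=my_e\,\mathbb E[\phi(R''+\mathbf 1_e)]$,
$$\mathbb E[\tilde y_e\psi_e]\ge y_e\,\mathbb E\bigl[\mathbf 1[R''_e+1\le4\theta m]\,\psi_e(R''+\mathbf 1_e)\bigr]\ge y_e\bigl(\mathbb E[\psi_e]-\omega_e/n\bigr).$$
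Summing over $e$ and using the bound on the negative parts in (6), we get $\mathbb E_{R''}[\Gamma_y]\le\partial_ch+\xi/4$.

Let $\mathbf x^+=\mathbf x+(1-2\gamma)\kappa\mathbf 1_{O\cap A}$ and $\Gamma_O=(f(\mathbf x^+)-f(\mathbf x))/\kappa\le W$. The failure of (B2) gives $\mathbb E(\Gamma_O-\Gamma_y)_+\ge3\xi/4$. So with probability $\Omega(1)$, we have $\Gamma_O-\Gamma_y\ge\xi/2$ and (5) holds. In this event $f(\mathbf x^+)=O(1)$.

For every small shadow $\mathbf s$, concavity and the bound $x_e\le\gamma$ on $A$ give
$$\kappa\sum_{e\in O\cap A}\mu_e(\mathbf x\oplus\mathbf s)_+\ge f(\mathbf x^+\oplus\mathbf s)-f(\mathbf x\oplus\mathbf s)\ge\kappa\Gamma_O-\|\mathbf s\|_\infty f(\mathbf x^+)-\langle\boldsymbol\omega,\mathbf s\rangle.$$
For small $c_0$, the right side is at least $\kappa(\Gamma_O-\xi/4)$. So the credit $\Gamma_O-\xi/4$ satisfies (4), and it is at least $\Gamma_y+\xi/4$.

**Case 3: $h$ is balanced.** Apply Lemma 5.2. Since $h$ is $O(1)$-Lipschitz, with probability $\Omega(1)$ the pair in step 4 satisfies $c\le1$, $\mathbf u\le\mathbf q$ and
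$$h(0,c,\mathbf u,\mathbf u)\ge\alpha h(1,0,\mathbf 1,\mathbf 0)-2\gamma.$$

For such a pair, $\mathbf x\le\hat{\mathbf x}$. Thus $f(\mathbf x)=O(1)$ under (5), while $f(\mathbf x)=O(n)$ always. So with probability $\Omega(1)$ over $R''$, (5) holds and $f(\mathbf x)\ge h(0,c,\mathbf u,\mathbf u)-\gamma$.

If $\mathrm{loss}(\mathbf x)\le\gamma$, then Stop returns $\mathbf x'$ with $f(\mathbf x')\ge f(\mathbf x)-\gamma$. Together with (7), this gives (2).

Otherwise consider Price, and let $\varrho=\int_0^\infty\mathrm{rk}(U_\tau)\,d\tau\le W$. We have $\langle-\mathbf g,\mathbf o\rangle\le\varrho$. By (1) and (5),
$$\varrho+\gamma<\langle-\mathbf g,\mathbf x\rangle\le(1+\iota)\langle-\mathbf g,\mathbf y\rangle+\iota\varrho.$$
Hence $\langle\mathbf g,\mathbf o-\mathbf y\rangle\ge(\gamma-2\iota W)/(1+\iota)\ge\xi_0/4$.

In each case, the required action is chosen with probability $\Omega(1)$, independently of the samples. This completes the proof. ∎

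### 5.4 Privacy Analysis and the Complete Algorithm

Let $\beta$ be the failure probability, and put $\mathcal L=\ln(n/(\delta\beta))$ and $\epsilon_0=\epsilon/12$. Set
$$k=\lceil c_1\mathcal L\rceil,\qquad p=c_0/\mathcal L^3,\qquad v_{\min}=c_2\Delta r\mathcal L^4/\epsilon.$$
Here $c_1$ is large, then $c_0$ is small, and then $c_2$ is large.

> **Algorithm 3: One trial**
>
> 1. Publish $v_0=\max_{|X|\le1}F_D(X)+\mathrm{Lap}(\Delta/\epsilon_0)$. Set $v=2^j\max\{v_0,v_{\min}\}$, with $j$ uniform in $\{0,\dots,\lceil\log_2(4r)\rceil\}$.
> 2. Run Algorithm 1 on $F_D/v$. Run Algorithm 2 on the resulting $\tilde f$ and $\boldsymbol\omega$, obtaining $\mathbf x'$.
> 3. Round $(\mathbf x'\oplus\gamma\mathbf 1_S)/(1+\gamma)\in\mathcal P$ to a set $I\in\mathcal I$.
> 4. Output $I$ with the score $F_D(I)+\mathrm{Lap}(\Delta/\epsilon_0)$.

**Lemma 5.4.** *One trial is $(4\epsilon_0,O(\mathcal L^4\mathrm e^{-k}))$-differentially private.*

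*Proof.* Steps 1 and 4 each cost $\epsilon_0$, and step 3 does not use the data. Both sampling processes have $O(\mathcal L^2)$ rounds and $\Lambda=O(r\mathcal L)$. They are applied to functions of sensitivity at most $\Delta/v\le\epsilon/(c_2r\mathcal L^4)$.

Every coordinate $e$ of a published gradient is taken at a point with $x_e\in[\gamma q_K,1-\gamma]$. By Proposition 2.1(4), these vectors have $\ell_2$-sensitivity $O(\Delta/v)$. For large $c_2$, Theorem 3.3 applies to each process with parameter $\epsilon_0$. These bounds hold whether or not the random choices are the successful ones. ∎

**Evaluating $f$.** Submodularity gives $F_D\le(n+1)\max_{|X|\le1}F_D(X)$. So, except with probability $\mathrm e^{-k}$, both $F_D/v$ and $F_{D'}/v$ are $O(n)$. Polynomially many random sets then estimate all required derivatives within any prescribed $1/\mathrm{poly}(n,\mathcal L,1/\epsilon)$, with failure probability $\mathrm e^{-k}$.

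These sets come from public distributions, so we may regard them as published. Accurate estimates perturb log-rates and Gaussian means by an arbitrarily small inverse polynomial. Since all rates are at most $2m$, this changes only the constants in Theorem 3.3 and Lemma 5.4.

For utility, each round stays within total variation distance $1/n$ of the exact round. This affects neither Lemma 4.1 nor the constant success probability of a round in Lemma 5.3.

**Theorem 5.5 (Formal version of Theorem 1.2).** *Under the hypothesis of Theorem 1.2, fix $\eta>0$. For $\epsilon\in(0,1]$ and $\delta,\beta\in(0,1/2)$, there is an $(\epsilon,\delta)$-differentially private algorithm that, with probability at least $1-\beta$, returns $I\in\mathcal I$ with*
$$F_D(I)\ge(\alpha-\eta)\,\mathrm{OPT}-O\!\left(\frac{\Delta r\ln^4(n/(\delta\beta))}{\epsilon}\right).$$
*Its expected running time and number of value and independence queries are polynomial in $n$, $1/\epsilon$, $1/\beta$ and $\log(1/\delta)$.*

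*Proof.* If $\mathrm{OPT}<v_{\min}$, the utility bound is trivial. Suppose otherwise. Since $\mathrm{OPT}\le(r+1)\max_{|X|\le1}F_D(X)$, a trial has $v\in[\mathrm{OPT},2\mathrm{OPT}]$ with probability $\Omega(1/\log n)$. Rescale so that $v=1$.

By Lemmas 4.1 and 5.3, with probability $n^{-O(1)}$ we get $\tilde f(\mathbf x')\ge\alpha\mathrm{OPT}-12\gamma$. By Lemma 4.1(2) and concavity, the point rounded in step 3 then has value at least $\alpha\mathrm{OPT}-14\gamma$.

Independent sets have value at most $1$. So with probability at least $\gamma$, rounding gives
$$F_D(I)\ge\alpha\mathrm{OPT}-15\gamma\ge(\alpha-\eta)\mathrm{OPT}.$$
Thus a trial succeeds with probability at least some $\pi_0=n^{-O(1)}$, whose exponent does not depend on $c_0,c_1,c_2$.

Apply Theorem 2.2 with $\vartheta=\beta\pi_0/3$. By Lemma 5.4, the result is $(\epsilon,\delta)$-differentially private when $c_1$ is large.

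The probability of halting before any successful trial is at most $\vartheta/\pi_0=\beta/3$. The probability that some score has noise larger than $(\Delta/\epsilon_0)\ln(3/(\vartheta\beta))$ in absolute value is also at most $\beta/3$. Outside these events, selection loses $O(\Delta\mathcal L/\epsilon)$. The expected number of trials is $1/\vartheta$. ∎

Corollary 1.3 follows by taking the sparse algorithms of Buchbinder and Feldman (2024) and Calinescu et al. (2011).

## 6 Conclusion

Every ratio achieved by a sparse non-private algorithm under partition matroids can be approached privately under all matroids, with nearly optimal additive error. This holds even though the best such ratio for non-monotone functions is unknown. We leave open whether sparsity can be dropped, and whether the transfer extends to pure privacy or to $k$-submodular functions.

## A Missing Proofs from Section 3

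*Proof of Lemma 3.2.* For a multiset $R$ of particles, let $m_e(R)=\mu^G_e(\mathbf x\oplus\mathbf s(R))$, where $\mathbf s(R)$ is its shadow. Let $Y=\sum_e\nu_em_e(R)^2$.

The multivariate Mecke formula (Last and Penrose, 2017) states that, for nonnegative $\phi$,
$$\mathbb E\sum_{e_1,\dots,e_k}\nu_{e_1}\cdots\nu_{e_k}\,\phi(e_1,\dots,e_k;R)=\mathbb E\sum_{w}\phi(w_1,\dots,w_k;R\setminus w).$$
Here $w$ ranges over ordered $k$-tuples of distinct particles of $R$. Hence
$$\mathbb E[Y^k]=\mathbb E\sum_w\prod_{i=1}^km_{w_i}(R\setminus w)^2.$$
We bound the inner sum for every fixed $R$.

Give each particle an independent $\mathrm{Bernoulli}(p)$ bit. Let $\Upsilon$ be the expectation, over $X$ drawn from $\mathbf x$, of $G$ on the union of $X$ and the elements switched on by these bits. Expand $\Upsilon$ in the orthonormal basis of products of $\chi=(\text{bit}-p)/\sqrt{p(1-p)}$. Its coefficients satisfy $\sum_I\hat\Upsilon(I)^2\le\Delta^2$.

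Removing a particle amounts to setting its bit to $0$, where $\chi=-\rho$ with $\rho=\sqrt{p/(1-p)}$. Therefore
$$m_{w_i}(R\setminus w)=\frac1{\sqrt{p(1-p)}}\sum_{I\subseteq\{1,\dots,k\},\ i\in I}(-\rho)^{|I|-1}\,\hat\Upsilon(w_I),$$
where $w_I=\{w_j:j\in I\}$.

Any sets $I_1\ni1,\dots,I_k\ni k$ cover $\{1,\dots,k\}$. So $w$ is determined by its restrictions to these sets, and
$$\sum_w\prod_i\hat\Upsilon(w_{I_i})^2\le\prod_i\bigl(|I_i|!\,\Delta^2\bigr).$$

Expand the product and use the triangle inequality in $\ell_2$ over $w$. This gives
$$\Bigl(\sum_w\prod_im_{w_i}(R\setminus w)^2\Bigr)^{1/2}\le\Bigl(\frac{\Delta}{\sqrt{p(1-p)}}\sum_{j=0}^{k-1}\binom{k-1}{j}\rho^j\sqrt{(j+1)!}\Bigr)^k.$$
Since $k\rho\le1/2$, the last sum is at most $\sum_j2^{-j}\sqrt{(j+1)/j!}\le2\sqrt2$. Hence $\mathbb E[Y^k]\le(9\Delta^2/p)^k$. Markov's inequality gives failure probability at most $(9/25)^k\le\mathrm e^{-k}$. ∎

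## B Missing Proofs from Section 5

*Proof of Lemma 5.2.* We modify $h$ slightly so that it hides its optimum exactly, and then run the sparse algorithm on it.

Here $O(\cdot)$ hides constants depending only on $\mathbf q,M,\gamma,C$. Put $\gamma'=\gamma/6$. We choose further constants in the order $\varepsilon_1,\ell,\kappa,\xi$. For $\mathbf w=(t,c,\mathbf a,\mathbf b)$, define
$$u_j=q_ja_j+(1-q_j)b_j,\qquad\mathbf d=\mathbf a-\mathbf b,\qquad\mathrm{dist}(\mathbf w)=\|(t,\mathbf d)\|_2.$$
In the coordinates $(t,c,\mathbf u,\mathbf d)$, the expression in (B1) is $\partial_{d_j}h$. All sign conditions below refer to the original coordinates.

**Step 1: smoothing along the diagonal.** Let $\mathbf w^*$ be a random symmetric point whose $(c,\mathbf u)$-density is smooth and supported in the interior. Put
$$h_1(\mathbf w)=\mathbb E\,h((1-\rho)\mathbf w+\rho\mathbf w^*),$$
where the constant $\rho\le1/2$ is small enough that $|h_1-h|\le\gamma'$. The sign conditions and the bound on first derivatives are preserved.

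Let $\partial_*=\partial_c+\sum_j(\partial_{a_j}+\partial_{b_j})$. For every coordinate $i$, moving $\partial_*$ onto the density shows that $\partial_*\partial_ih_1=O(1)$. All terms of this sum are nonpositive. So every second partial derivative of $h_1$, except possibly $\partial_t^2h_1$, is $O(1)$.

For symmetric $\mathbf w$, the point $(1-\rho)\mathbf w+\rho\mathbf w^*$ is symmetric and has density $O(1)$. By (B1), (B2) and concavity in $t$, every symmetric $\mathbf w$ satisfies
$$|\partial_{d_j}h_1(\mathbf w)|=O(\xi),\qquad\frac{h_1(\mathbf w+t\mathbf e_t)-h_1(\mathbf w)}{t}\le\partial_ch_1(\mathbf w)+O(\xi)\quad(2\kappa\le t\le1).\tag{8}$$

**Step 2: hiding $\mathbf d$.** Let $\bar h(\mathbf w)=h_1(t,c,\mathbf u,\mathbf u)$. It satisfies the same sign conditions as $h_1$.

Fix a smooth $\phi_0\colon\mathbb R\to[0,1]$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Put
$$d_0=\mathrm e^{-\ell},\qquad\phi=\phi_0\bigl(1+\ell^{-1}\ln\mathrm{dist}\bigr),\qquad h_2=\bar h+\phi\,(h_1-\bar h).$$
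Thus $h_2\ge0$. It equals $\bar h$ where $\mathrm{dist}\le d_0$, and $h_1$ where $\mathrm{dist}\ge1$.

Take $\xi\le d_0$. In the region between these two, (8) and the second-derivative bounds give $|h_1-\bar h|=O(\mathrm{dist}^2)$ and $\|\nabla(h_1-\bar h)\|=O(\mathrm{dist})$. Also, $\|\nabla\phi\|=O(1/(\ell\,\mathrm{dist}))$ and $\|\nabla^2\phi\|=O(1/(\ell\,\mathrm{dist}^2))$.

So the gradient and Hessian of $h_2$ differ by $O(1/\ell)$ from convex combinations of those of $\bar h$ and $h_1$. Choose $\ell$ so that these errors are at most $\varepsilon_1$ in each entry.

**Step 3: hiding $t$.** Write $\mathbf w=(t,\mathbf w')$. Let $\mathbf w^{**}$ be a random point with $t=0$ and a smooth $\mathbf w'$-density supported in the interior. Put
$$h_3(\mathbf w)=\mathbb E\,h_2((1-\rho')\mathbf w+\rho'\mathbf w^{**}).$$
Choose $\rho'\le\min\{1/2,d_0/(2\sqrt K)\}$ small enough that $|h_3-h_2|\le\gamma'$. Where $\mathrm{dist}\le d_0/2$, the function $h_3$ depends only on $(t,c,\mathbf u)$.

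Let $g=h_3-3\varepsilon_1t$ and $\kappa_1=4\kappa\le d_0/4$. Define
$$m_1(\mathbf w')=\partial_cg(0,\mathbf w'),\qquad m_2(\mathbf w')=\frac{g(\kappa_1,\mathbf w')-g(0,\mathbf w')}{\kappa_1}.$$
The first partial derivatives of $m_1$ and $m_2$ are at most $\varepsilon_1$. By (8), for small $\xi$ we have $m_2\le m_1-2\varepsilon_1$ whenever $\|\mathbf d\|_2\le d_0/4$.

Take a smooth convex function $\Theta$ with $\Theta(x)=0$ for $x\le-2\varepsilon_1$ and $\Theta(x)=x+\varepsilon_1$ for $x\ge0$. Then $0\le\Theta'\le1$ and $\Theta(x)\ge x+\varepsilon_1$ everywhere. Put $\chi=\Theta(m_2-m_1)$.

Since $h_2$ is $O(1)$-Lipschitz, the smoothing bounds $m_1$, $m_2$, $\chi$ and their derivatives of order at most two by a constant $\Lambda_1$. This constant does not depend on $\kappa$ or $\xi$. For $c\le\bar c-1$, define
$$h_4(t,\mathbf w')=\begin{cases}g(0,\mathbf w'+t\mathbf e_c)+t\chi(\mathbf w')&t\le\kappa_1,\\ g(t,\mathbf w')+g(0,\mathbf w'+\kappa_1\mathbf e_c)-g(\kappa_1,\mathbf w')+\kappa_1\chi(\mathbf w')&t\ge\kappa_1.\end{cases}$$

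The function $h_4$ and its $\mathbf w'$-gradient are continuous. In the second branch, the term added to $g$ has $C^2$-norm $O(\kappa_1\Lambda_1)$.

In the first branch, $\partial_t^2h_4=\partial_c^2g\le\varepsilon_1$, and second derivatives within $\mathbf w'$ are at most $\varepsilon_1+O(\kappa_1\Lambda_1)$. For a coordinate $i$ of $\mathbf w'$,
$$\partial_i\partial_th_4=(1-\Theta')\,\partial_im_1+\Theta'\,\partial_im_2+O(\kappa_1\Lambda_1)\le\varepsilon_1+O(\kappa_1\Lambda_1).$$

At $t=\kappa_1$, the left $t$-derivative is
$$m_1+\chi-O(\kappa_1\Lambda_1)\ge m_2+\varepsilon_1-O(\kappa_1\Lambda_1).$$
The right $t$-derivative is at most $m_2+\varepsilon_1\kappa_1$.

Hence, for small $\kappa$ and $\xi$, the following hold.

- The derivative $\partial_th_4$ jumps downward at $t=\kappa_1$.
- Elsewhere, all second partial derivatives of $h_4$ are at most $2\varepsilon_1$.
- $|h_4-h_3|\le4\varepsilon_1$ and $\partial_ch_4\ge-3\varepsilon_1$.
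- In the monotone case, all first partial derivatives are at least $-5\varepsilon_1$.

**Step 4: restoring the signs.** Let $y=t+c+\sum_ju_j$ and $\bar y=\bar c+K+2$. Put
$$H=h_4+C_1\varepsilon_1\bigl(1+y(2\bar y-y)\bigr).$$
For a large constant $C_1=O(1)$, the function $H$ is nonnegative, has nonincreasing partial derivatives, and is nondecreasing in $c$. In the monotone case it is nondecreasing in every coordinate.

Choose $\varepsilon_1$ so that the added term and $4\varepsilon_1$ are both at most $\gamma'$. Extend $H$ to all $c\ge0$ by replacing $c$ with $\min\{c,\bar c-1\}$. This preserves the properties just listed, and
$$H(1,0,\mathbf 1,\mathbf 0)\ge h(1,0,\mathbf 1,\mathbf 0)-3\gamma'.\tag{9}$$

If $t\le\kappa_1$, $\|\mathbf d\|_2\le d_0/4$ and $t+c\le\bar c-1$, then $\chi=0$. At these points,
$$H(\mathbf w)=H(0,t+c,\mathbf u,\mathbf u)\le h(0,t+c,\mathbf u,\mathbf u)+3\gamma'.\tag{10}$$

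**Step 5: the hard instance.** Choose a rational $q_*\le\kappa_1/(2\bar c)$. For a large, suitably divisible integer $N$, form a partition matroid with parts $V_0,\dots,V_K$, each of capacity $N$. Let $|V_0|=N/q_*$ and $|V_j|=N/q_j$ for $j\ge1$. Its rank is $(K+1)N$, and it has $O(N)$ elements.

Choose uniformly random sets $O_j\subseteq V_j$ of size $N$. Define $F^*(X)=H(t,c,\mathbf a,\mathbf b)$, where
$$t=\frac{|X\cap O_0|}N,\quad c=\frac{|X\cap V_0\setminus O_0|}N,\quad a_j=\frac{|X\cap O_j|}N,\quad b_j=\frac{|X\cap V_j\setminus O_j|}{|V_j|-N}.$$
Each element increments one coordinate by a fixed amount, so $F^*\in\mathcal F$. The independent set $\bigcup_jO_j$ has value $H(1,0,\mathbf 1,\mathbf 0)$.

The quantities $t+c=|X\cap V_0|/N$ and $u_j=|X\cap V_j|/|V_j|$ do not depend on the hidden sets. Fix $X$ with $|X|\le C(K+1)N$. Then $t+c\le\bar c-1$, $\mathbb E[t]\le\kappa_1/2$ and $\mathbb E[\mathbf d]=\mathbf 0$. By Hoeffding's inequality for sampling without replacement, (10) applies to $X$ except with probability $\mathrm e^{-\Omega(N)}$.

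Simulate the sparse algorithm by answering each query with $H(0,t+c,\mathbf u,\mathbf u)$. Abort if it exceeds its bound on the size or number of queries. This simulation is independent of the hidden sets.

By a union bound and sparsity, with probability $1-o(1)$ the simulation agrees with the true run, and (10) also applies to the output. The output is independent in the matroid, so it has $t+c\le1$ and $\mathbf u\le\mathbf q$. Since $H$ is bounded, letting $N\to\infty$ gives
$$\alpha H(1,0,\mathbf 1,\mathbf 0)\le\max_{c\le1,\ \mathbf u\le\mathbf q}h(0,c,\mathbf u,\mathbf u)+3\gamma'.$$
Combining this with (9) proves the lemma. ∎
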